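\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\p}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bD}{\mathbf D}
\newcommand{\bM}{\mathbf M}
\newcommand{\rR}{\mathrm R}
\newcommand{\rS}{\mathrm S}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dghp}{d_{\mathrm{GHP}}}
\newcommand{\convdist}{\stackrel{\mathrm d}{\to}}

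\begin{document}

\title[Random quadrangulations and their cores]{A short proof of the joint convergence of random quadrangulations and their cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Addario-Berry and Wen: a random quadrangulation and its largest $2$-connected and simple blocks converge to a single Brownian map, even when the sizes of both blocks are prescribed. We start by showing, with Markov's inequality, that prescribing the sizes has only a polynomial cost in probability. One Chernoff bound for lower tails then controls both the sizes of the pendant submaps and the distribution of their mass. No local limit theorem, singularity analysis or exchangeability is needed, and the two blocks are treated at once.
\end{abstract}

\maketitle

\section{Introduction}

Le Gall \cite{LG} and Miermont \cite{Mi} showed that large uniform quadrangulations rescale to the Brownian map, and Addario-Berry and Albenque \cite{ABA} showed the same for simple quadrangulations. Addario-Berry and Wen \cite{AW} tied these limits together, by transferring convergence from the simple core of a quadrangulation to its $2$-connected core and then to the whole map. The purpose of this note is to give a short, elementary proof of their main result.

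All our maps are planar. A map is \emph{rooted} if it has a distinguished oriented edge; the face to the left of this edge is the \emph{root face}. Let $\cQ_q$ be the set of rooted quadrangulations with $q$ vertices, and let $\cS_q\subset\cQ_q$ consist of the \emph{simple} ones, those without parallel edges. Such maps have $q-2$ faces and $2(q-2)$ edges. As in \cite{AW}, the symbol $\in_u$ indicates a uniform choice. A map $M$ has vertex set $v(M)$, graph distance $d_M$ and uniform probability measure $\mu_M$ on $v(M)$, and we set $cM=(v(M),c\,d_M,\mu_M)$. The measured Brownian map is denoted by $\bM$.

A quadrangulation $Q$ splits at its cut vertices into \emph{$2$-connected blocks}, and along its $2$-cycles into simple quadrangulations, its \emph{simple blocks}; see Section~\ref{sec:bij}. The \emph{cores} $\rR(Q)$ and $\rS(Q)$ are a $2$-connected block and a simple block with the greatest number of vertices. The rule for breaking ties will not matter. (In \cite{AW}, the faces of degree two in a $2$-connected block are collapsed. This changes neither its vertices nor its distances.) We first state a consequence of the main result.

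\begin{theorem}[{\cite[Theorem 1.2]{AW}}]\label{thm:uniform}
If $\bQ_q\in_u\cQ_q$ and $c_q=(9/(8q))^{1/4}$, then as $q\to\infty$,
\begin{equation}\label{eq:limit}
\big(c_q\bQ_q,\ c_q\rR(\bQ_q),\ c_q\rS(\bQ_q)\big)\convdist(\bM,\bM,\bM)
\end{equation}
for the Gromov--Hausdorff--Prokhorov topology.
\end{theorem}

The three coordinates of the limit are one and the same Brownian map. The main result says that this persists when the sizes of the cores are fixed. Let
\[
\cQ_{q,r,s}=\{Q\in\cQ_q:\ |v(\rR(Q))|=r,\ |v(\rS(Q))|=s\}.
\]

\begin{theorem}[{\cite[Theorem 1.3]{AW}}]\label{thm:main}
Let $r=r(q)$ and $s=s(q)$ be integers with $r=7q/15+O(q^{2/3})$ and $s=q/3+O(q^{2/3})$. Then \eqref{eq:limit} holds for $\bQ_q\in_u\cQ_{q,r,s}$.
\end{theorem}

The proof in \cite{AW} computes singular expansions for two composition schemata, obtains Airy local limit theorems from \cite{BFSS}, and extends the large deviation bounds of \cite{BFSS} to control the pendant submaps. It compares the measures using concentration for exchangeable sums, degree-biased measures, and a bound on the maximum degree. The argument is run once for each core. None of these steps is needed below.

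\medskip
\noindent{\bf Remarks.}
\begin{enumerate}
\item We use three results about maps, all of which are also inputs to \cite{AW}: Tutte's enumeration \cite{T}, the diameter bound of Chassaing and Schaeffer \cite{CS}, and the convergence of simple quadrangulations \cite{ABA}. They are stated in Section~\ref{sec:quoted}. We use no result of \cite{AW}. We do not revisit its local limit theorem for block sizes, or its corollary on uniform $2$-connected quadrangulations.

\item The closest later arguments are these. Addario-Berry \cite{AB} described block sizes by a Galton--Watson tree, whose offspring law is that of $2J$ in Section~\ref{sec:boltz}. Fleurat and Salvy \cite{FS} used condensation in such trees to compare a quadrangulation with its simple core, when only the total size is fixed. For cubic planar graphs, Stufler \cite{St1,St2} and Albenque, Fusy and Leh\'ericy \cite{AFL} compare the pieces attached to the core with independent Boltzmann pieces, through a stable local limit theorem. Fleurat \cite{F} and Stufler \cite{St3} pass from a map to its cores, and both build on the comparison arguments of \cite{AW}.

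\item The model with independent Boltzmann pieces is borrowed from these works. Playing a stretched exponential bound against a polynomial conditioning is also a known device; see \cite{CFGN,AW}. What we add is the observation that, since the total mass is fixed, \emph{lower} tail bounds for the masses suffice. These are strong enough to survive the conditioning, so a crude count can replace the local limit theorems.
\end{enumerate}

\subsection{One bijection for both cores}\label{sec:bij}

A \emph{decoration} is a rooted quadrangulation or a single oriented edge. Its \emph{poles} are the two ends of its root edge. Let $X(D)$ be the number of vertices of a decoration $D$ other than its poles. Let $Y(D)\le X(D)$ be the number of these that lie in the $2$-connected block of the root edge.

To \emph{insert} $D$ into an oriented edge $e$ of a map, cut $D$ open along its root edge, which gives a disc bounded by a $2$-cycle. Then cut $e$ open and glue the disc into the slit, tail to tail. Inserting a single edge has no effect. For each rooted simple quadrangulation $S$, fix an ordering $e_1,\dots,e_m$ and an orientation of its edges, with $e_1$ the root. Let $S[D_1,\dots,D_m]$ be the result of inserting $D_i$ into $e_i$ for every $i$, rooted at the copy of $e_1$ that has the root face of $S$ on its left. The following is Tutte's decomposition \cite{T}, in the form used in \cite{FS}.

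\begin{prop}\label{prop:bij}
Every rooted quadrangulation $Q$ can be written in exactly one way as $S[D_1,\dots,D_m]$ with $S$ simple.
\end{prop}

\begin{proof}
The \emph{inside} of a $2$-cycle is the closed disc that it bounds and that avoids the root face. If two $2$-cycles have the same two vertices, then both insides lie in the inside of the $2$-cycle formed by the outermost edges joining these vertices. Otherwise the two cycles meet in at most one point, so their insides are nested or share at most a vertex. Hence distinct maximal insides share at most a vertex. Collapse each of them to an edge. No $2$-cycle survives, so this gives a simple quadrangulation $S$, and the collapsed discs give the decorations.

Conversely, if $S$ is simple then every $2$-cycle of $S[D_1,\dots,D_m]$ lies in one inserted disc. The inserted discs are therefore the maximal insides, which proves uniqueness.
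\end{proof}

We call $S$ the \emph{root block} of $Q$. Its faces are the faces of $Q$ that no $2$-cycle separates from the root face. The simple blocks of $Q$ are the root blocks obtained as the root varies, so they partition the faces of $Q$. The same decomposition also locates the $2$-connected blocks.

\begin{fact}\label{fact}
Let $Q=S[D_1,\dots,D_{2j}]$, where $S$ is simple with $j\ge1$ faces, and let $R$ be the $2$-connected block of the root edge of $Q$. Then
\begin{equation}\label{eq:rec}
X(Q)=j+\sum_{i=1}^{2j}X(D_i),\qquad
Y(Q)=\begin{cases} Y(D_1)&\text{if }j=1,\\ j+\sum_{i=1}^{2j}Y(D_i)&\text{if }j\ge2.\end{cases}
\end{equation}
If $j\ge2$, then $v(R)$ consists of $v(S)$ and $Y(D_i)$ further vertices of each $D_i$, and the inclusions $v(S)\subset v(R)\subset v(Q)$ are isometric. Moreover, every simple block other than $S$, and every $2$-connected block other than $R$, has at most $2+\max_iX(D_i)$ vertices.
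\end{fact}

\begin{proof}
If $j=1$ then $S$ is a path with two edges. If $j\ge2$ then $S$ is $2$-connected: a cut vertex would occur twice around some face, and without parallel edges this forces $S$ to be that path. Up to parallel edges, the graph $Q$ is obtained by gluing each $D_i$ to $S$ along an edge. Such a gluing merges the two $2$-connected blocks containing that edge and leaves the others unchanged. This gives \eqref{eq:rec} and the claims on the vertices of $2$-connected blocks. A simple block other than $S$ has all its faces in one inserted disc, and the $i$th disc has $X(D_i)$ faces.

Finally, a path through a decoration from pole to pole can be replaced by one edge, and a path that leaves $R$ must return through the same cut vertex. So the inclusions are isometric.
\end{proof}

\subsection{Proof sketch for Theorem~\ref{thm:main}}\label{sec:sketch}

Fix $r=r(q)$ and $s=s(q)$ as in Theorem~\ref{thm:main}, and put $m=2(s-2)$. From now on $q$ is large. The letters $c,C$ denote positive constants, which may depend on the two sequences and may change from line to line.

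A \emph{Boltzmann decoration} is a random decoration $\bD$ with law
\begin{equation}\label{eq:boltz}
\p{\bD=D}=\tfrac34\,12^{-X(D)}.
\end{equation}
We will see that this is a probability law, under which $X$ has mean $1$ and $Y$ has mean $1/5$. Let $\bD_1,\bD_2,\dots$ be independent copies of $\bD$, and write $X_i=X(\bD_i)$ and $Y_i=Y(\bD_i)$. Independently let $\bS\in_u\cS_s$, set
\[
\bQ=\bS[\bD_1,\dots,\bD_m],
\]
and let $\bR$ be the $2$-connected block of the root edge of $\bQ$. By Fact~\ref{fact}, the event that $|v(\bQ)|=q$ and $|v(\bR)|=r$ is
\[
E=\Big\{\sum_{i\le m}X_i=q-s,\ \ \sum_{i\le m}Y_i=r-s\Big\}.
\]
The proof rests on two propositions about this unconditioned model.

\begin{prop}\label{prop:poly}
We have $\p{E}\ge c\,q^{-7}$.
\end{prop}

\begin{prop}\label{prop:good}
There is an event $G$ with $\p{G^c}\le C\exp(-c\,q^{1/400})$ such that:
\begin{enumerate}
\item[(a)] on $G\cap\{|v(\bQ)|=q\}$, we have $X_i\le2q^{19/20}$ and $\diam(\bD_i)\le q^{6/25}$ for all $i\le m$;
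\item[(b)] on $G\cap E$, both $\dghp(c_q\bQ,c_q\bS)$ and $\dghp(c_q\bR,c_q\bS)$ are at most $Cq^{-1/100}$.
\end{enumerate}
\end{prop}

Proposition~\ref{prop:poly} is proved in Section~\ref{sec:boltz}, and Proposition~\ref{prop:good} in Sections~\ref{sec:sizes} and~\ref{sec:mass}. The main requirement in $G$ is that no region of $\bS$ receives much less than its expected mass. When the total mass is close to its mean, this leaves no mass over for a large decoration, or for an excess in any other region.

Together the propositions show that, given $E$, the three spaces are close with high probability. Since $E$ is independent of $\bS$, their common limit is identified by \cite{ABA}. It then remains to move the root, which we do in Section~\ref{sec:proofs}.

\section{Preliminaries}

\subsection{The Gromov--Hausdorff--Prokhorov distance}

For the definition of $\dghp$, see \cite[Section 6]{Mi09}. We need only one bound. Let $(V,d)$ be a finite metric space, let $W\subset V$, and let $\mu$ and $\nu$ be probability measures on $V$ and $W$ respectively. Write $A^\eps=\{x\in V:d(x,A)<\eps\}$. If
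\begin{equation}\label{eq:ghp}
W^\eps=V\qquad\text{and}\qquad \mu(A^\eps)\ge\nu(A)-\eps\quad\text{for all }A\subset W,
\end{equation}
then $\dghp((V,d,\mu),(W,d,\nu))\le\eps$. Indeed, the first condition bounds the Hausdorff distance. The second is one of the two inequalities defining the Prokhorov distance. The other one, $\nu(B^\eps)\ge\mu(B)-\eps$ for $B\subset V$, follows from it on taking $A=W\setminus B^\eps$, since then $A^\eps$ is disjoint from $B$.

\subsection{Three results on quadrangulations}\label{sec:quoted}

\begin{theorem}[Tutte \cite{T}; see also {\cite[Section 2]{FS}}]\label{thm:tutte}
For $n\ge1$,
\[
|\cQ_{n+2}|=\frac{2\cdot3^n(2n)!}{n!\,(n+2)!}\sim\frac{2}{\sqrt\pi}\,\frac{12^n}{n^{5/2}},\qquad
|\cS_{n+2}|=\frac{2\,(3n-3)!}{n!\,(2n-1)!}\sim\frac{2}{\sqrt\pi}\,\frac{(27/4)^n}{(3n)^{5/2}}.
\]
The first formula is equivalent to the following identity, where the sum is over all decorations:
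\begin{equation}\label{eq:gf}
\sum_Dz^{X(D)}=\frac{18z-1+(1-12z)^{3/2}}{54z^2}.
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Proposition 4, with Theorems 1 and 3]{CS}}]\label{thm:cs}
For all $n\ge1$ and $x>0$, a uniform element of $\cQ_{n+2}$ has diameter greater than $xn^{1/4}$ with probability at most $Ce^{-cx}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{ABA}}]\label{thm:aba}
If $\bS\in_u\cS_s$, then $(3/(8s))^{1/4}\,\bS\convdist\bM$ as $s\to\infty$, for the Gromov--Hausdorff--Prokhorov topology.
\end{theorem}

\subsection{Sums of independent variables}

Let $\xi$ be a non-negative integer random variable with mean $\theta$, and let $\Sigma_N=\xi_1+\dots+\xi_N$ be a sum of independent copies of $\xi$. Constants in this subsection depend on the law of $\xi$.

\begin{lem}\label{lem:lower}
If $\p{\xi>x}\le Cx^{-3/2}$ for all $x>0$, then for all $N\ge1$ and $t>0$,
\[
\p{\Sigma_N\le\theta N-t}\le\exp(-c\,t^3/N^2).
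\]
\end{lem}

\begin{proof}
For $\lambda>0$, the substitution $u=\lambda x$ gives
\[
\E{e^{-\lambda\xi}}-1+\lambda\theta=\int_0^\infty\lambda(1-e^{-\lambda x})\,\p{\xi>x}\,dx\le C\lambda^{3/2}.
\]
So the probability in question is at most $\exp(-\lambda t+CN\lambda^{3/2})$. Take $\lambda=(t/(2CN))^2$.
\end{proof}

\begin{lem}\label{lem:point}
Suppose that $ck^{-5/2}\le\p{\xi=k}\le Ck^{-5/2}$ for all $k\ge2$. If $a=a(N)$ are integers with $a=\theta N+O(N^{2/3})$, then $\p{\Sigma_N=a}=\Omega(N^{-7/2})$.
\end{lem}

\begin{proof}
We make the first $N-1$ terms fall short of $a$, and let the last term fill the gap. For all large $L$,
\[
\E{\xi\mid\xi\le L}=\theta-\frac{\E{(\xi-\theta)\mathbf 1_{\xi>L}}}{\p{\xi\le L}}\le\theta-cL^{-1/2}.
\]
Take $L=\delta N^{2/3}$, and let $T$ be the event that $\xi_1,\dots,\xi_{N-1}\le L$. If the constant $\delta>0$ is small enough, then for large $N$,
\[
\E{\Sigma_{N-1}\mid T}\le(N-1)\big(\theta-c\,\delta^{-1/2}N^{-1/3}\big)\le a-2 .
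\]
Markov's inequality now gives $\p{\Sigma_{N-1}\le a-2\mid T}\ge1-\frac{a-2}{a-1}\ge\frac1a$. Also $\p{T}=\Omega(1)$, because $\p{\xi>L}=O(1/N)$. Hence
\[
\p{\Sigma_N=a}\ge\p{T}\cdot\frac1a\cdot\min_{2\le k\le a}\p{\xi=k}=\Omega(N^{-7/2}).\qedhere
\]
\end{proof}

\section{Boltzmann decorations}\label{sec:boltz}

Write $X=X(\bD)$ and $Y=Y(\bD)$. At $z=1/12$ the series \eqref{eq:gf} has value $4/3$ and derivative $16$. So \eqref{eq:boltz} is a probability law, and $\E X=1$.

Let $J$ be the number of faces of the root block of $\bD$, with $J=0$ if $\bD$ is a single edge, and let $\pi_j=\p{J=j}$. By Proposition~\ref{prop:bij} and \eqref{eq:rec}, given $J=j\ge1$, the map $\bD$ is a uniform element of $\cS_{j+2}$ with $2j$ independent Boltzmann decorations inserted. For the same reason,
\[
\pi_j=\tfrac34\,|\cS_{j+2}|\,12^{-j}\big(\tfrac43\big)^{2j}=\tfrac34\,|\cS_{j+2}|\,\big(\tfrac4{27}\big)^j\qquad(j\ge1).
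\]
Thus $\pi_0=3/4$ and $\pi_1=2/9$, and by Theorem~\ref{thm:tutte},
\begin{equation}\label{eq:asym}
\p{X=n}\sim\frac{3}{2\sqrt\pi}\,n^{-5/2},\qquad \pi_j\sim\frac3{2\sqrt\pi}\,(3j)^{-5/2}.
\end{equation}
Taking expectations in \eqref{eq:rec} gives $1=3\,\E J$ and $\E Y=\pi_1\E Y+(\E J-\pi_1)(1+2\,\E Y)$. As $Y\le X$ is integrable, we get
\begin{equation}\label{eq:means}
\E X=1,\qquad\E J=1/3,\qquad\E Y=1/5.
\end{equation}
By \eqref{eq:asym} and the inequality $Y\le X$, Lemma~\ref{lem:lower} applies to both $X$ and $Y$.

\begin{proof}[{\bf Proof of Proposition~\ref{prop:poly}}]
Let $F=F(x,y)=\E{x^{X-Y}y^Y}$ and $g(x)=\E{x^X}$. By \eqref{eq:rec},
\[
F=\tfrac29\,x\,g(x)\,F+\sum_{j\ne1}\pi_j\,(yF^2)^j.
\]
Equivalently,
\begin{equation}\label{eq:F}
F=w(x)\,\phi(yF^2),\qquad\text{where}\quad w(x)=\frac{7}{9-2xg(x)},\quad\phi(u)=\frac97\sum_{j\ne1}\pi_ju^j.
\end{equation}
Both $w$ and $\phi$ are probability generating functions. By \eqref{eq:means}, their means are $4/7$ and $1/7$. Both laws satisfy the hypothesis of Lemma~\ref{lem:point}. For $\phi$ this follows from \eqref{eq:asym}, since every $\pi_j$ is positive. For $w$ it follows from \eqref{eq:asym} and
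\[
\tfrac{14}{81}\,\p{X=k-1}\le[x^k]\,w(x)\le\p{X=k}/\phi(0).
\]
Here the lower bound comes from expanding the geometric series, and the upper bound from setting $y=0$ in \eqref{eq:F}.

Put $a=r-s$, $b=q-r$ and $N=m+2a=2(r-2)$. The series $u=yF^2$ satisfies $u=y\,w^2\phi(u)^2$, and $F^m=w^m\phi(u)^m$. So Lagrange inversion in $y$ gives
\[
[y^a]F^m=\frac{m}{a}\,w^{N}\,[u^{a-1}]\,\phi'(u)\phi(u)^{N-1}=\frac mN\,w^N\,[u^a]\,\phi(u)^N.
\]
Therefore
\[
\p E=[x^by^a]F^m=\frac mN\cdot[x^b]\,w(x)^N\cdot[u^a]\,\phi(u)^N.
\]
The assumptions on $r$ and $s$ give $m/N\to5/7$, $b=4N/7+O(N^{2/3})$ and $a=N/7+O(N^{2/3})$. By Lemma~\ref{lem:point}, each of the last two factors is $\Omega(q^{-7/2})$.
\end{proof}

\section{Sizes and diameters of the decorations}\label{sec:sizes}

In this section we define $G$, bound $\p{G^c}$, and prove Proposition~\ref{prop:good}(a). Set
\[
\ell=q^{1/5},\qquad t=q^{19/20},\qquad h=q^{6/25}.
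\]

Choose, as a function of $\bS$ alone, a maximal set of vertices of $\bS$ at pairwise distances greater than $2\ell$. The closed balls of radius $\ell$ around them are disjoint, and each has at least $\ell$ vertices because $\bS$ is connected. So at most $q^{4/5}$ vertices are chosen. Assigning every vertex to a nearest chosen one partitions $v(\bS)$ into at most $q^{4/5}$ \emph{cells}, each of diameter at most $4\ell$.

For $U\subset v(\bS)$, let $I(U)$ be the set of $i\le m$ such that $e_i$ has at least one end in $U$. Let $\cI$ consist of the sets $I(U)$ with $U$ a union of cells, together with the $m$ subsets of $\{1,\dots,m\}$ of size $m-1$. Define $G$ as the event that
\begin{gather}
\sum_{i\in I}X_i\ge|I|-t\quad\text{and}\quad\sum_{i\in I}Y_i\ge\frac{|I|}5-t\qquad\text{for all }I\in\cI,\label{eq:G1}\\
\diam(\bD_i)\le h\qquad\text{for all $i\le m$ such that }X_i\le2t.\label{eq:G2}
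\end{gather}

The decorations are independent of $\bS$, and hence of $\cI$. By Lemma~\ref{lem:lower} and a union bound, \eqref{eq:G1} fails with probability at most
\[
2\big(2^{q^{4/5}}+m\big)\exp(-c\,t^3/m^2)\le C\exp(-c\,q^{17/20}).
\]
Given $X_i=n\ge1$, the decoration $\bD_i$ is uniform in $\cQ_{n+2}$. By Theorem~\ref{thm:cs}, \eqref{eq:G2} thus fails with probability at most
\[
Cm\exp\big(-c\,h/(2t)^{1/4}\big)\le C\exp(-c\,q^{1/400}).
\]
This proves the bound on $\p{G^c}$.

\begin{proof}[{\bf Proof of Proposition~\ref{prop:good}(a)}]
If $|v(\bQ)|=q$ then $\sum_{k\le m}X_k=q-s$. Applying \eqref{eq:G1} to $I=\{1,\dots,m\}\setminus\{i\}$ gives
\[
X_i\le(q-s)-(m-1)+t=t+O(q^{2/3})\le2t.
\]
The bound on the diameter now follows from \eqref{eq:G2}.
\end{proof}

\section{Comparison of masses}\label{sec:mass}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:good}(b)}]
Assume that $G\cap E$ occurs. By Fact~\ref{fact} we may regard $\bS$ and $\bR$ as subspaces of $\bQ$. By part (a), every vertex of $\bQ$ is within distance $h$ of $v(\bS)$.

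Let $A\subset v(\bS)$, and let $U$ be the union of the cells that meet $A$. The subgraph of $\bS$ induced by $v(\bS)\setminus U$ is simple, planar and bipartite, so it has at most $2(s-|U|)$ edges. Since $m=2s-4$, it follows that
\[
|I(U)|\ge2|U|-4.
\]
The vertices of $U$, and those of $\bD_i$ for $i\in I(U)$, are within distance $4\ell+h<2h$ of $A$. Hence, by \eqref{eq:G1},
\begin{align*}
q\,\mu_{\bQ}(A^{2h})&\ge|U|+\sum_{i\in I(U)}X_i\ge3|U|-4-t,\\
r\,\mu_{\bR}(A^{2h})&\ge|U|+\sum_{i\in I(U)}Y_i\ge\tfrac75|U|-1-t.
\end{align*}
Now $|U|\ge s\,\mu_{\bS}(A)$, and both $3s/q$ and $7s/(5r)$ are $1+O(q^{-1/3})$. So $\mu_{\bQ}(A^{2h})$ and $\mu_{\bR}(A^{2h})$ are at least $\mu_{\bS}(A)-Cq^{-1/20}$. After distances are multiplied by $c_q$, condition \eqref{eq:ghp} therefore holds for $v(\bS)\subset v(\bQ)$ and for $v(\bS)\subset v(\bR)$, with $\eps=2hc_q=O(q^{-1/100})$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

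\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Propositions~\ref{prop:poly} and~\ref{prop:good} give $\p{G^c}=o(\p E)$. Given $E$, the map $\bS$ is still uniform in $\cS_s$, and $3/(8s)\sim9/(8q)$. So by Theorem~\ref{thm:aba} and Proposition~\ref{prop:good}(b),
\begin{equation}\label{eq:cond}
(c_q\bQ,c_q\bR,c_q\bS)\convdist(\bM,\bM,\bM)\qquad\text{under }\p{\,\cdot\mid E}.
\end{equation}

Let $E'=\{\bQ\in\cQ_{q,r,s}\}$. On $G\cap\{|v(\bQ)|=q\}$, Proposition~\ref{prop:good}(a) and Fact~\ref{fact} show that $\bR$ and $\bS$ are the unique largest blocks of their kinds. Hence $E'\cap G=E\cap G$. Since $\p{G^c}=o(\p E)$, the laws $\p{\,\cdot\mid E}$ and $\p{\,\cdot\mid E'}$ are at total variation distance $o(1)$. So \eqref{eq:cond} also holds given $E'$, and given $E'$ the blocks $\bR$ and $\bS$ are the unique largest ones with probability $1-o(1)$.

Let $\cQ^*$ be the set of maps in $\cQ_{q,r,s}$ whose root block has $s$ vertices. By Proposition~\ref{prop:bij}, $\bQ$ equals any given element of $\cQ^*$ with probability $|\cS_s|^{-1}(3/4)^m12^{-(q-s)}$. Thus, given $E'$, the map $\bQ$ is uniform in $\cQ^*$.

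Finally, take $\bQ_q\in_u\cQ_{q,r,s}$. Reroot it uniformly among the oriented edges whose left face belongs to a simple block with $s$ vertices. If $Q\in\cQ^*$ has $\kappa(Q)$ such blocks, the result equals $Q$ with probability
\[
\frac{4(q-2)}{|\cQ_{q,r,s}|\cdot4(s-2)\,\kappa(Q)},
\]
the numerator being the number of possible positions of the old root. We have $\kappa\ge1$ on $\cQ^*$, and we have seen that $\kappa=1$ on a proportion $1-o(1)$ of $\cQ^*$. So the law of the rerooted map is at total variation distance $o(1)$ from the uniform law on $\cQ^*$. When the largest blocks are unique, rerooting changes none of the three spaces in \eqref{eq:limit}. The theorem follows.
\end{proof}

To deduce Theorem~\ref{thm:uniform} we need to know that the sizes of the cores typically lie in the window of Theorem~\ref{thm:main}. The renewal theorem is enough for this.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:uniform}}]
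Let $n=q-2$, so that $\bQ_q\in_u\cQ_q$ has the law of $\bD$ given $X=n$. Fix $K\ge1$. Let $\cW$ be the set of $Q\in\cQ_q$ that have a unique largest simple block and satisfy
\[
\big||v(\rR(Q))|-7q/15\big|\le2Kq^{2/3},\qquad\big||v(\rS(Q))|-q/3\big|\le2Kq^{2/3}.
\]
Theorem~\ref{thm:main} holds along every sequence of sizes $(r,s)$ in this window, so it holds uniformly over the window. By conditioning on the sizes of the cores, it is therefore enough to show that $\liminf_q\p{\bQ_q\in\cW}\ge1-C/K$, with $C$ independent of $K$.

Let $H$ be the event that
\[
\Big|\sum_{i\le k}(X_i-1)\Big|\le Kn^{2/3}\quad\text{and}\quad\Big|\sum_{i\le k}\big(Y_i-\tfrac15\big)\Big|\le Kn^{2/3}\qquad\text{for all }k\le2n.
\]
The $L^1$ norm of a centred variable is twice the mean of its negative part. So by Lemma~\ref{lem:lower}, both sums have $L^1$ norm $O(n^{2/3})$ at $k=2n$, and Doob's maximal inequality gives $\p{H^c}\le C/K$.

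Let $T_j=j+\sum_{i\le2j}X_i$. This is a strictly increasing aperiodic random walk whose steps have mean $3$. The events $\{T_j=n\}$, $j\ge1$, are disjoint, and $\sum_j\p{T_j=n}\to1/3$ by the renewal theorem \cite[Chapter XIII]{Fe}. On $H\cap\{T_j=n\}$ we have
\[
|3j-n|\le Kn^{2/3},\qquad\Big|j+\sum_{i\le2j}Y_i-\frac{7n}{15}\Big|\le\frac{22}{15}Kn^{2/3},\qquad\max_{i\le2j}X_i\le2Kn^{2/3}+1.
\]
By Fact~\ref{fact}, for large $n$ and any $S\in\cS_{j+2}$, the map $S[\bD_1,\dots,\bD_{2j}]$ then lies in $\cW$, and its root block is its largest simple block. By \eqref{eq:asym}, $\pi_j/\p{X=n}\to1$ uniformly over such $j$. Hence
\[
\p{\bQ_q\in\cW,\ \text{the root block is }\rS(\bQ_q)}\ge\sum_{j\ge1}\frac{\pi_j}{\p{X=n}}\,\p{T_j=n,\,H}\ge\frac13-\frac CK-o(1).
\]
Given the unrooted map, the root face of $\bQ_q$ is a uniform face. On $\cW$, the simple core contains a proportion $1/3+o(1)$ of the faces. So the left side equals $(1/3+o(1))\,\p{\bQ_q\in\cW}$, which gives the required bound.
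\end{proof}

\end{document}
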